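\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\RD}{\mathit{RD}}
\newcommand{\FT}{\mathit{FT}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{A Short Proof that the Cyclic-Routing UAV Problem is $\PSPACE$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A fleet of UAVs has to patrol a finite metric space of targets forever, never
leaving a target unattended for longer than its \emph{relative deadline}. The
\emph{Cyclic-Routing UAV Problem} (\textsc{cr-uav}) asks whether this can be
done.

Ho and Ouaknine proved that the problem is $\PSPACE$-complete, already for one
UAV and with numbers written in unary, using gadgets that force the UAV along an
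intricate route. We give a much shorter proof of the same theorem. A distant hub
cuts the flight into trips that each visit at most three other targets, and the
reduction is sound in whatever order the trips are flown.
\end{abstract}

\section{Introduction}

The work of an unmanned aerial vehicle (UAV) on surveillance duty is never
finished, since each site it inspects soon needs inspecting again. The
\emph{Cyclic-Routing UAV Problem} (\textsc{cr-uav})~\cite{DPS10} models this by
bounding, for every target, the time between successive visits. Closely related
problems arise in patrolling games~\cite{BGA12} and in the replenishment of
stock from a depot~\cite{Bosman17}.

The single-UAV case was once claimed to lie in $\mathrm{NP}$~\cite{BGA12}. Ho
and Ouaknine~\cite{HO15} showed that it is $\PSPACE$-complete, even with numbers
in unary; see also the journal article~\cite{DHOPS19}. Their reduction from
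\textsc{periodic sat} encodes a truth value by the direction in which a gadget
is crossed. They must therefore show that the UAV crosses every gadget in one
pass, never jumps between gadgets, and takes the gadgets in the intended order.
This takes some twenty auxiliary statements.

When all flight times equal $1$, the single-UAV problem is \emph{pinwheel
scheduling}~\cite{Holte89}. Fotakis et al.~\cite{Fotakis26} recently proved
pinwheel scheduling $\PSPACE$-complete by a chain of three reductions. This
gives a second proof of hardness for \textsc{cr-uav} with binary numbers. It
does not cover unary numbers, as the deadlines are exponentially large.

In this paper we prove the full theorem of~\cite{HO15} without forcing an order
of visits. We first restate \textsc{periodic sat} so that each clause refers to
a single assignment, but need only hold once in every one, two or three steps.
The UAV then presents each assignment as a round of short trips from a hub, one
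for each occurrence of a literal. The only thing that matters about a round is
the set of trips it contains.

Several ingredients are borrowed. From~\cite{HO15} we keep the source problem,
the use of deadlines as memory, and the representation of clauses by targets.
Joining the occurrences of a variable in a cycle is Tovey's
device~\cite{Tovey84}. A budget that admits one heavy item or two light ones is
familiar from hardness proofs for graph balancing~\cite{EKS08}. Daily tours of
bounded length from a depot are the subject of~\cite{Bosman17}, and the
periodicity of a pinwheel schedule without slack goes back to~\cite{Holte89}.
Days, and registers that are rewritten in turn, also appear
in~\cite{Fotakis26}. The only results we use without proof are Savitch's
theorem and the $\PSPACE$-hardness of \textsc{periodic sat}.

\section{Preliminaries}

\subsection{Scenario}

An instance consists of a finite set $V$ of targets, a number $k\ge1$ of UAVs, a
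positive integer \emph{\textbf{relative deadline}} $\RD(v)$ for each target, and
an integer-valued metric $\FT$ on $V$ giving the \emph{\textbf{flight times}}.
The UAVs start at time $0$ at targets of our choice. They may wait at targets,
and may share them. The question is whether they can be routed so that, for
every target $v$, there is an unbounded sequence of times
$0=\tau_0\le\tau_1\le\cdots$ with $\tau_i-\tau_{i-1}\le\RD(v)$ and some UAV at
$v$ at time $\tau_i$, for all $i\ge1$.

\subsection{Membership in $\PSPACE$}\label{sec:membership}

The upper bound is routine; we give it directly instead of through timed
automata. If $k\ge|V|$, park a UAV at each target. Otherwise, take any solution
and round every take-off and landing time down to an integer, as
in~\cite{HMP92}. Flight times are preserved. A UAV that was at $v$ at time
$\tau$ is now there at time $\lfloor\tau\rfloor$, and times at most $\RD(v)$
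apart remain so. Hence integer times suffice.

A \emph{configuration} records, for each UAV, its current or next target and its
remaining flight time. It also records, for each target $v$, the time since $v$
was last occupied (or since time $0$), which must be less than $\RD(v)$.
Configurations have polynomial size, even for binary input, and a step of one
time unit can be checked in polynomial time. A solution exists iff a cycle of
configurations is reachable from an initial one. This can be guessed step by
step in polynomial space, and $\mathrm{NPSPACE}=\PSPACE$~\cite{Savitch70}.

\subsection{Weighted Graph Formulation}

For one UAV and $|V|\ge2$, deleting all waiting only brings visits closer
together. The deadlines on first visits can be met by starting the route from a
point at which every target has already been visited. So we may regard an
instance as a weighted clique $G=\langle V,\RD,\FT\rangle$, in which paths may
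repeat vertices and the \emph{\textbf{duration}} of a finite path is the sum of
its flight times.

\begin{definition}[The \textsc{cr-uav} Problem with a Single UAV]
A \emph{\textbf{solution}} to $G$ is an infinite path that visits each vertex
$v$ infinitely often, with duration at most $\RD(v)$ between consecutive visits.
The problem is to decide whether $G$ has a solution.
\end{definition}

\subsection{The \textsc{periodic sat} Problem}

Let $\varphi(x,x')$ be a CNF formula over two tuples of $m$ variables. For
$a,b\in\{0,1\}^m$, write $a\to b$ if $\varphi(a,b)$ is true.

\begin{definition}[The \textsc{periodic sat} Problem]
Given $\varphi$, decide whether there is an infinite walk
$a_0\to a_1\to a_2\to\cdots$.
\end{definition}

Orlin~\cite{Orlin81} proved that this problem is $\PSPACE$-complete. Since
$\{0,1\}^m$ is finite, an infinite walk exists as soon as there are arbitrarily
long finite ones.

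\section{$\PSPACE$-Hardness}

We first attach deadlines to clauses. We then build a single-UAV instance in
which a clause can be visited only during a round whose assignment satisfies it.

\subsection{The \textsc{window sat} Problem}

\begin{definition}[The \textsc{window sat} Problem]
Let $\psi$ be a CNF formula in which each clause $c$ has a
\emph{\textbf{window}} $w(c)\in\{1,2,3\}$. A \emph{\textbf{model}} of $\psi$ is
an infinite sequence of assignments $\alpha_0,\alpha_1,\ldots$ in which every
clause $c$ is satisfied by at least one of any $w(c)$ consecutive assignments.
The problem is to decide whether $\psi$ has a model.
\end{definition}

\begin{proposition}\label{prop:window}
\textsc{window sat} is $\PSPACE$-hard, even if no clause is empty and every
variable occurs at least twice.
\end{proposition}

\begin{proof}
Let $\varphi$ be an instance of \textsc{periodic sat}. For each
$i\in\mathbb Z_3$, take a variable $p_i$ and a tuple $y^i$ of $m$ variables.
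Write $\neg$ also for the bitwise complement of a tuple. For each
$i\in\mathbb Z_3$, the formula $\psi$ has the following clauses.
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
\text{(A)} & p_i & & \text{window }3\\[2pt]
\text{(B)} & \neg p_i\vee\neg p_{i+1} & & \text{window }1\\[2pt]
\text{(C)} & \neg p_i\vee c(y^i,\neg y^{i+1})
  & \text{for each clause $c(x,x')$ of $\varphi$} & \text{window }1\\[2pt]
\text{(D)} & p_{i+2}\vee z\ \text{ and }\ p_{i+2}\vee\neg z
  & \text{for each variable $z$ of $y^{i+1}$} & \text{window }2
\end{array}
\]
No clause is empty and every variable occurs at least twice. The purpose of~(D)
is that, over two consecutive steps at which $p_{i+2}$ is false, it holds
exactly when $y^{i+1}$ is complemented.

Suppose $a_0\to a_1\to\cdots$. At step $t$, with $i=t\bmod 3$, make $p_i$ true
and the other two $p$'s false, and put $y^i=a_t$, $y^{i+1}=\neg a_{t+1}$ and
$y^{i+2}=0^m$. Then (A), (B) and (C) hold. Over steps $t$ and $t+1$, the
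clauses~(D) containing $p_i$ or $p_{i+1}$ hold trivially. The others hold
because $y^{i+1}$ changes from $\neg a_{t+1}$ to $a_{t+1}$.

Conversely, take a model of $\psi$. By (A) and (B), exactly one variable
$p_{\pi(t)}$ is true at each step $t$, and $\pi$ takes all three values on any
three consecutive steps. So $\pi$ runs round $\mathbb Z_3$ in a fixed direction:
there is an $\varepsilon\in\{1,-1\}$ with $\pi(t+\varepsilon)=\pi(t)+1$ for all
$t\ge1$. Let $b_t$ be the value of $y^{\pi(t)}$ at step $t$. Fix $t\ge1$ and let
$i=\pi(t)$. As $p_{i+2}$ is false at steps $t$ and $t+\varepsilon$, (D) shows
that $y^{i+1}$ has value $\neg b_{t+\varepsilon}$ at step $t$. Now (C) gives
$b_t\to b_{t+\varepsilon}$. For either sign of $\varepsilon$ we obtain
arbitrarily long walks.
\end{proof}

\subsection{The Construction}

Let $\psi$ be as in Proposition~\ref{prop:window}. Number its occurrences of
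literals $1,\ldots,n$, and let $c(j)$ be the clause containing occurrence $j$.
Arrange the occurrences of each variable in a cycle, and let $j^+\ne j$ be the
successor of $j$ in its cycle. Put
\[
N=n(n+1)\qquad\text{and}\qquad R=9N .
\]

\subsubsection{Vertices.}
The instance $G$ has a \emph{hub} $h$, \emph{posts} $u_1,\ldots,u_N$,
\emph{links} $e_1,\ldots,e_n$, and one vertex for each clause of $\psi$. Links
and clauses are called \emph{tasks}. Links are given window $w(e_j)=1$. The
posts $u_j$ with $j>n$ are \emph{idle}.

For $j\le n$, call $e_j$ the \emph{true link} of $u_j$ and $e_{j^+}$ its
\emph{false link}. If occurrence $j$ is positive, the true link of $u_j$ is also
called \emph{near} and its false link \emph{far}. If it is negative, the false
link is near and the true link far. Thus the near link stands for the truth
value that makes the literal true.

\subsubsection{Flight Times.}
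The hub is at distance $R$ from every task and $R+1$ from every post. For
$j\le n$, the post $u_j$ is at distance $2$ from $c(j)$ and from its near link,
and at distance $3$ from its far link. All other pairs of distinct vertices are
at distance $4$. This is a metric: a triangle has either three sides in
$\{2,3,4\}$, or one such side and two in $\{R,R+1\}$.

\subsubsection{Relative Deadlines.}
Put $d(v)=N$ if $v$ is a post, and $d(v)=w(v)N+n$ if $v$ is a task. Note that
$d(v)+1\le4N$. Set
\[
\RD(h)=2R+4,\qquad \RD(v)=2R\,\bigl(d(v)+1\bigr)-1\quad\text{for }v\ne h .
\]

The instance has $O(n^2)$ vertices and all its numbers are $O(n^4)$. It can
therefore be written down in polynomial time, even in unary.

\begin{proposition}\label{prop:iff}
$\psi$ has a model iff $G$ has a solution.
\end{proposition}

\subsection{The Proof of Proposition~\ref{prop:iff}}

A \emph{trip} is a path that leaves $h$ and ends on its first return there. It
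is \emph{short} if its duration is at most $2R+4$. A \emph{schedule} is an
infinite sequence of short trips in which every vertex $v\ne h$ is visited by at
least one of any $d(v)$ consecutive trips. The hub is so distant that time can
be measured by counting trips.

\begin{proposition}\label{prop:schedule}
$G$ has a solution iff it has a schedule.
\end{proposition}

\begin{proof}
Every flight to or from $h$ takes at least $R$, so every trip takes at least
$2R$.

Given a solution, discard a prefix that visits every vertex and ends at $h$, and
cut the rest into trips. These are short because $\RD(h)=2R+4$. If $d(v)$
consecutive trips missed $v$, the visits to $v$ before and after them would be
at least $R+2R\,d(v)+R>\RD(v)$ apart.

Given a schedule, concatenate its trips. The deadline of $h$ is met. Two
consecutive visits to $v\ne h$ lie within a stretch of at most $d(v)+1$ trips.
At least $R$ time units of this stretch precede the first visit, and at least
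$R$ follow the second. The time between them is therefore at most
\[
\bigl(d(v)+1\bigr)(2R+4)-2R\;\le\;2R\,d(v)+16N\;\le\;\RD(v),
\]
since $2R=18N$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[semithick,>=stealth,font=\small,
                    v/.style={circle,draw,inner sep=2pt}]
\node[v,label=left:{$h$}] (h) at (0,0) {};
\node[v,label=above:{near link}] (a) at (2.6,0.7) {};
\node[v,label=right:{$u_j$}] (u) at (3.8,0) {};
\node[v,label=below:{$c(j)$}] (c) at (2.6,-0.7) {};
\draw[->] (h) -- node[above] {$R$} (a);
\draw[->] (a) -- node[above right] {$2$} (u);
\draw[->] (u) -- node[below right] {$2$} (c);
\draw[->] (c) -- node[below] {$R$} (h);
\begin{scope}[xshift=6cm]
\node[v,label=left:{$h$}] (h2) at (0,0) {};
\node[v,label=above:{far link}] (b) at (2.3,0.7) {};
\node[v,label=right:{$u_j$}] (u2) at (3.8,0) {};
\draw[->] (h2) -- node[above] {$R$} (b);
\draw[->] (b) -- node[above right] {$3$} (u2);
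\draw[->] (u2) -- node[below] {$R+1$} (h2);
\end{scope}
\end{tikzpicture}
\caption{The trips through $u_j$ when its literal is true (left) and false
(right). Both have duration $2R+4$.}
\label{fig:trips}
\end{figure}

We begin with the forward direction. Let $\alpha_0,\alpha_1,\ldots$ be a model
of $\psi$. For each $\alpha_t$ in turn, fly a \emph{round} of $N$ short trips,
through $u_1,\ldots,u_N$ in this order. For $j\le n$, use the left trip of
Figure~\ref{fig:trips} if $\alpha_t$ makes the literal at occurrence $j$ true,
and the right trip otherwise. For $j>n$, use $h\,u_j\,h$.

The posts of a true variable all take their true links, and those of a false
variable all take their false links. Hence the round visits every link. It also
visits every clause that $\alpha_t$ satisfies. So each task $v$ is visited in
any $w(v)$ consecutive rounds, and always during the first $n$ trips of a round.
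Any $d(v)=w(v)N+n$ consecutive trips include the first $n$ trips of each of
$w(v)$ consecutive rounds, and therefore visit $v$. Each post is visited once in
any $N$ consecutive trips. This is a schedule.

For the other direction, we first determine what one short trip can do.

\begin{proposition}\label{prop:trip}
A short trip through a post $u_j$ visits no other post. If $u_j$ is idle, it
visits no task. Otherwise, it either visits no task but the far link of $u_j$,
or visits no task but the near link of $u_j$ and the clause $c(j)$.
\end{proposition}

\begin{proof}
Split the trip at $u_j$ into two legs between $h$ and $u_j$. A direct leg takes
$R+1$. If $j\le n$, a leg whose only stop is the near link or $c(j)$ takes
$R+2$, and one whose only stop is the far link takes $R+3$. Any other leg takes
at least $R+4$: besides its flight to or from $h$, it has a flight of length $4$
or at least two flights of length at least $2$. The two legs total at most
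$2R+4$. So neither takes $R+4$ or more, and if one takes $R+3$ then the other is
direct.
\end{proof}

The posts may come in any order, but the idle ones are numerous enough to
provide a place at which a schedule can be cut into rounds.

\begin{proposition}\label{prop:rounds}
After finitely many trips are discarded, any schedule splits into rounds of $N$
trips such that
\begin{enumerate}
\item in each round, every trip visits exactly one post and every post is
visited by exactly one trip;
\item every task $v$ is visited in at least one of any $w(v)$ consecutive
rounds.
\end{enumerate}
\end{proposition}

\begin{proof}
Any $N$ consecutive trips visit all $N$ posts, and each visits at most one by
Proposition~\ref{prop:trip}. This gives the first claim wherever we cut, and
shows that the sequence of posts has period $N$.

Divide the first $N$ trips into $n+1$ blocks of $n$ consecutive trips. Only $n$
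posts are not idle, so some block has only idle posts. Start the first round at
this block. By periodicity and Proposition~\ref{prop:trip}, the first $n$ trips
of every round visit no task. Now $w(v)$ consecutive rounds, together with the
first $n$ trips of the next round, make $d(v)$ consecutive trips. One of these
visits $v$, and it is not among the last $n$.
\end{proof}

Take a schedule, split it as in Proposition~\ref{prop:rounds}, and consider one
round. All $n$ links are visited in it, because links have window $1$. By
Proposition~\ref{prop:trip}, only the trips through $u_1,\ldots,u_n$ visit
links, and each visits at most one, namely its true or its false link. Hence
each of these posts takes exactly one link, and no two take the same link.

If $u_j$ takes its false link $e_{j^+}$, then $u_{j^+}$ cannot take its true
link $e_{j^+}$, so it too takes its false link. Going round the cycle, we see
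that the posts of a variable either all take their true links or all take their
false links. Assign the variable \textbf{true} or \textbf{false} accordingly.

Suppose that a clause $c$ is visited in this round. By
Proposition~\ref{prop:trip}, this happens on the trip through some $u_j$ with
$c(j)=c$, and that trip avoids the far link of $u_j$. So $u_j$ takes its near
link, which means that the literal at occurrence $j$ is true. Thus the
assignment of a round satisfies every clause visited in that round. By the
second claim of Proposition~\ref{prop:rounds}, the assignments of the successive
rounds form a model of $\psi$. In view of Proposition~\ref{prop:schedule}, this
proves Proposition~\ref{prop:iff}.

Combining Propositions~\ref{prop:window} and~\ref{prop:iff} with
Section~\ref{sec:membership}, we obtain the theorem of Ho and Ouaknine.

\begin{theorem}
The \textsc{cr-uav} Problem is $\PSPACE$-complete, whether numbers are written
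in unary or in binary. Hardness holds already for a single UAV with metric
flight times.
\end{theorem}

\section{Conclusion}

The hardness of \textsc{cr-uav} can be proved without controlling the order in
which targets are visited. Our instances are larger than those of~\cite{HO15} by
a polynomial factor, but they use only five distinct flight times and five
distinct relative deadlines. The argument leaves two questions unanswered.

\begin{enumerate}
\item The distance to the hub grows with the formula. Can all flight times be
bounded by a constant while the deadlines stay polynomial? The extreme case is
pinwheel scheduling with unary deadlines. It is
$\mathrm{NP}$-hard~\cite{KLS26}, and its $\PSPACE$-hardness is listed as open
in~\cite{Fotakis26}.
\item Our metric contains many equidistant points. Can the reduction be adapted
to targets in the plane, a case raised in~\cite{HO15}?
\end{enumerate}

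\begin{thebibliography}{99}

\bibitem{BGA12}
Basilico, N., Gatti, N., Amigoni, F.: Patrolling security games: Definition and
algorithms for solving large instances with single patroller and single
intruder. Artif. Intell. 184--185, 78--123 (2012)

\bibitem{Bosman17}
Bosman, T., van Ee, M., Jiao, Y., Marchetti-Spaccamela, A., Ravi, R., Stougie,
L.: Approximation algorithms for replenishment problems with fixed turnover
times. arXiv:1712.05218 (2017)

\bibitem{DHOPS19}
Drucker, N., Ho, H.-M., Ouaknine, J., Penn, M., Strichman, O.: Cyclic-routing of
unmanned aerial vehicles. J. Comput. Syst. Sci. 103, 18--45 (2019)

\bibitem{DPS10}
Drucker, N., Penn, M., Strichman, O.: Cyclic routing of unmanned air vehicles.
In: AUVSI 2010, Israel (2010)

\bibitem{EKS08}
Ebenlendr, T., Kr\v{c}\'al, M., Sgall, J.: Graph balancing: A special case of
scheduling unrelated parallel machines. In: SODA 2008, pp. 483--490 (2008)

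\bibitem{Fotakis26}
Fotakis, D., Kanellopoulos, S., Mitropoulos, G., Pagourtzis, A., Papadimitriou,
C., Pergaminelis, C., Tolias, T.: Pinwheel scheduling is PSPACE-complete.
arXiv:2611.34869 (2026)

\bibitem{HMP92}
Henzinger, T.A., Manna, Z., Pnueli, A.: What good are digital clocks? In: ICALP
1992. LNCS, vol. 623, pp. 545--558. Springer (1992)

\bibitem{HO15}
Ho, H.-M., Ouaknine, J.: The cyclic-routing UAV problem is PSPACE-complete. In:
FoSSaCS 2015. LNCS, vol. 9034. Springer (2015). Full version: arXiv:1411.2874

\bibitem{Holte89}
Holte, R., Mok, A., Rosier, L., Tulchinsky, I., Varvel, D.: The pinwheel: A
real-time scheduling problem. In: HICSS 1989, vol. 2, pp. 693--702. IEEE (1989)

\bibitem{KLS26}
Kobayashi, Y., Lin, B., Swernofsky, J.: Dense pinwheel packing is strongly
NP-complete. arXiv:2609.20075 (2026)

\bibitem{Orlin81}
Orlin, J.B.: The complexity of dynamic languages and dynamic optimization
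problems. In: STOC 1981, pp. 218--227. ACM (1981)

\bibitem{Savitch70}
Savitch, W.J.: Relationships between nondeterministic and deterministic tape
complexities. J. Comput. Syst. Sci. 4(2), 177--192 (1970)

\bibitem{Tovey84}
Tovey, C.A.: A simplified NP-complete satisfiability problem. Discrete Appl.
Math. 8(1), 85--89 (1984)

\end{thebibliography}
\end{document}
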